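# THE ROBUSTNESS MARGIN OF BOUNDARY FEEDBACK FOR 1-D PARABOLIC PDES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Known boundary feedback designs for parabolic PDEs with an uncertain reaction term require the uncertainty to be small. We prove that this restriction cannot be removed, and we determine its size. For $u_t=u_{xx}+(\lambda+a(t,x))u$ on the unit interval, controlled at one end, the largest bound on $|a|$ that feedback can tolerate is $\exp(-(c_*+o(1))\sqrt\lambda)$ as $\lambda\to\infty$. The constant $c_*$ is given by a scalar Markov chain. Below this margin, a static linear feedback is exponentially stabilizing. Above it, no causal controller keeps all solutions bounded, even if it measures the whole state and the coefficient $a$. It follows that boundary feedback can handle only a finite sector of reaction terms, and that the best decay rate under perturbations of size $\varepsilon$ is asymptotic to $c_*^{-2}\ln^2(1/\varepsilon)$.

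## 1. Introduction

How large an uncertain reaction term can be dominated from the boundary? Consider $u_t=u_{xx}+f(t,x,u)$, where $f$ is only known to satisfy $|f|\le M|u|$. There are good reasons to expect that every $M$ can be handled. Backstepping stabilizes the plant $f=\lambda u$ for every $\lambda$ [15]. Each plant $f=a(t,x)u$ with bounded $a$ can be steered to zero if $a$ is known in advance [5]. The finite-difference models are triangular, so high-gain linear feedback stabilizes them for every $M$ [17]. Sufficiently many actuators spread over the domain also suffice [1].

Nevertheless, the robust boundary designs that we know all restrict $M$ (see [9,10]), and backstepping with time-varying kernels assumes a known coefficient that is Gevrey regular in time [13]. The closest negative result is in [9], where it is shown that boundary feedback cannot assign arbitrarily small gains. That result limits the small-gain method, but it does not produce a local reaction term that destabilizes the loop. For stochastic equations, it was recently shown that spatially varying noise can destroy null controllability by one localized control [7], while analytic noise coefficients preserve it [12]. These works concern exact steering under white noise. To our knowledge, it has remained open whether the restriction on $M$ is necessary.

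We show that it is necessary for every causal controller. We also find the exact exponential order of the robustness margin of a strongly unstable plant.

Our starting point is the idea behind the Input-to-State Stability (ISS) estimate of Karafyllis and Krstic [8]. The original PDE is tested against eigenfunctions, so that the boundary input enters each mode undifferentiated, and the modes are summed by Parseval's identity. We use this estimate to turn an optimal frequency-domain design into a static feedback. For the converse we test the original PDE against exponentials of complex frequency. Avoiding derivatives of the input is essential there, since an arbitrary controller has no regularity.

Several other ideas are borrowed. Building the uncertainty step by step against a given controller goes back to work on the capability of feedback [18] and on the necessity of scaled small-gain conditions [14]. Poisson integrals as a source of design limitations are classical [4]. We also use Wiener–Hopf splitting, moving planes [6] and contraction on average [2].

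Section 2 states the main result (Theorem 2.2), and Section 3 derives it from two lemmas. Section 4 gives applications to sector-bounded reaction terms and to rapid stabilization. Section 5 lists the questions left open. The lemmas are proved in the Appendix.

**Notation.**
* $\mathbb R_+=[0,\infty)$. The norm and inner product of $L^2(0,1)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
* For a bounded function $\varphi$ and $\mu>0$, $\|f\|_\varphi=\|e^{-\mu\varphi}f\|$. The corresponding $L^2$ norm in time and space is $|||\cdot|||_\varphi$, and $\|U\|_2$ is the $L^2$ norm of a scalar signal.
* $A\asymp B$ means that $A/B$ lies between two positive constants. The constant $C$ may change from line to line.

## 2. Problem Description and Main Result

We study the system

$$u_t=u_{xx}+(\lambda+a(t,x))u,\qquad u_x(t,0)=0,\qquad u(t,1)=U(t),\qquad u(0,\cdot)=u_0, \tag{2.1}$$

where $\lambda$ is known, $a\in L^\infty(\mathbb R_+\times(0,1))$ is uncertain and $U\in L^\infty_{loc}(\mathbb R_+)$ is the control.

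Let $\nu_n=(n-\frac12)^2\pi^2$, $e_n(x)=\sqrt2\cos(\sqrt{\nu_n}x)$ and $\beta_n=-e_n'(1)$. A solution of $v_t=v_{xx}+F$ with the boundary conditions of (2.1) is a function $v\in C^0(\mathbb R_+;L^2(0,1))$ whose coefficients $v_n=\langle v,e_n\rangle$ satisfy

$$\dot v_n=-\nu_nv_n+\beta_nU+\langle F,e_n\rangle. \tag{2.2}$$

**FACT** (the method of [8]): The numbers $\beta_n/\nu_n$ are the Fourier coefficients of the steady state $v\equiv1$, so $\sum\beta_n^2/\nu_n^2=1$. Integration of (2.2) and Parseval's identity give

$$\|v(t)\|\le\|v(0)\|+\Big(\sum_n\frac{\beta_n^2}{\nu_n^2}(1-e^{-\nu_nt})^2\Big)^{1/2}\operatorname*{ess\,sup}_{[0,t]}|U|+\Big(\int_0^t\|F\|^2\Big)^{1/2}. \tag{2.3}$$

The gain of $U$ is at most $1$ and tends to $0$ with $t$. Hence the contraction principle gives a unique global solution of (2.1), both for a given $U$ and for a feedback $U=\langle K,u\rangle$ with $K\in L^2(0,1)$.

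Fix $\lambda$ and $u_0$. A *causal controller* is any map $a\mapsto U^a\in L^\infty_{loc}(\mathbb R_+)$ such that, for every $T>0$, $a=\tilde a$ on $(0,T)\times(0,1)$ implies $U^a=U^{\tilde a}$ on $(0,T)$. The corresponding solution is denoted by $u^a$. Every globally well-posed static, dynamic, adaptive, sampled-data or gain-scheduled feedback defines such a map.

To define the critical constant, let

$$p(\omega)=\operatorname{Re}\sqrt{-1+i\omega}=\Big(\frac{\sqrt{1+\omega^2}-1}{2}\Big)^{1/2},\qquad X_{n+1}=p\big((1+X_n^2)Y_n\big), \tag{2.4}$$

where $Y_0,Y_1,\dots$ are independent standard Cauchy variables.

**Lemma 2.1:** *For $X_0=0$, the sequence $\mathbb EX_{n+1}-\mathbb EX_n$ is non-increasing, and its limit $c_*$ satisfies*

$$0<c_*\le\frac{2\sqrt2}{\pi}\ln(1+\sqrt2)<0.8 .$$

Our main result is the following.

**Theorem 2.2:** *For every $c>0$ with $c\ne c_*$ there is $\lambda_c$ such that the following holds for all $\lambda\ge\lambda_c$, with $\varepsilon=e^{-c\sqrt\lambda}$.*

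*(a) Suppose that $c<c_*$, and let $u_0$ be any non-zero multiple of $\cos(\pi x/2)$. For every causal controller there is a coefficient $a$ with values in $\{0,\varepsilon\}$ such that*

$$\sup_{t\ge0}\|u^a(t)\|=\infty .$$

*(b) Suppose that $c>c_*$. There are a finite linear combination $K$ of the functions $e_n$ and a constant $C$ such that, under the feedback $U(t)=\langle K,u(t)\rangle$,*

$$\|u(t)\|\le Ce^{-t}\|u_0\|\qquad\text{for all }t\ge0,\ u_0\in L^2(0,1)\text{ and }|a|\le\varepsilon .$$

**Remark 2.3:** The coefficient in (a) depends on the controller. At each time it equals $\varepsilon$ on at most one interval and vanishes elsewhere, and it switches finitely often in bounded time intervals. Since this plant is null controllable [5], the only thing the controller lacks is the future of $a$.

**Remark 2.4:** The proof of (a) does not use the boundary condition at $x=1$. It applies to every family $u^a\in C^0(\mathbb R_+;L^2(0,1))$ that starts at $u_0$, depends causally on $a$, and whose even extension solves the PDE on $(-1,1)$ in the sense of distributions.

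## 3. Proof of Main Result

The first lemma says that a short pulse cannot be suppressed cheaply, whatever happens at $x=1$.

**Lemma 3.1:** *Let $0<c<c_*$. There are constants $C,c_1,\mu_0>0$ and a non-decreasing function $\varphi\in C^1([0,1))$ with*

$$\varphi(x)\ge\frac{c_1}{1-x}-C,\qquad\varphi'(x)\le\frac{C}{(1-x)^2}, \tag{3.1}$$

*that have the following property. Let $\mu\ge\mu_0$, $\lambda=\mu^2+1$, $y\in[0,1)$, $d=1-y$, $\ell=(d/\mu)^3$ and*

$$Q_y=[0,\ell^2]\times\big([y-\ell,y+\ell]\cap[0,1)\big).$$

*Let $w$ be continuous on $\mathbb R\times[0,1)$, vanish for $t\le0$, and solve $w_t=w_{xx}+\lambda w+S$ after even extension. Suppose that $S$ has one sign and vanishes outside $Q_y$, and that $|w|,|S|\le Ve^{\mu\varphi(x)}$ everywhere. Then*

$$\iint|S|\le C\ell^{-2}V\exp\big(\mu\varphi(y)-c\mu-c_1\mu/d\big). \tag{3.2}$$

The second lemma shows that the exponent $c_*$ is attained.

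**Lemma 3.2:** *Let $c>c_*$. For all large $\lambda$, with $\mu^2=\lambda+1$ and $\gamma=e^{c\sqrt\lambda}/8$, there are a bounded function $\varphi$ and a constant $C_1>0$ with the following property. For every $F\in L^2(\mathbb R_+\times(0,1))$ there is an input $U$, depending linearly and causally on $F$, such that the solution of*

$$\dot v_n=(\mu^2-\nu_n)v_n+\beta_nU+\langle F,e_n\rangle,\qquad n\ge1, \tag{3.3}$$

*with $v(0)=0$ satisfies $|||v|||_\varphi\le\gamma|||F|||_\varphi$ and $\|U\|_2\le C_1|||F|||_\varphi$.*

We also need the finite-dimensional full-information $H^\infty$ theorem.

**FACT** ([16, Chapter 3]): Consider $\dot\xi=A\xi+BU+EF$, $\xi(0)=0$, with output $(L\xi,\varrho U)$, where $(A,B)$ is stabilizable, $L$ is injective and $\varrho>0$. Suppose that for every $F\in L^2$ some $U\in L^2$ gives $\xi\in L^2$ and an output of norm at most $\gamma_1\|F\|_{L^2}$. Then, for every $\gamma_2>\gamma_1$, some feedback $U=K\xi$ makes $A+BK$ Hurwitz and gives an $L^2$ gain less than $\gamma_2$.

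**Proof of Theorem 2.2(a):** Put $\mu=\sqrt{\lambda-1}$ and take $\varphi$ from Lemma 3.1. Extend every $u^a$ to $t<0$ by $e^{(\lambda-\pi^2/4)t}u_0$, which solves the PDE with $a=0$. We only use coefficients with $0\le a\le1$. By interior regularity, $u^a$ is continuous on $\mathbb R\times[0,1)$ and

$$|u^a(t,x)|\le C_\lambda(1-x)^{-1/2}\sup_{t-1\le t'\le t}\|u^a(t')\|. \tag{3.4}$$

Define

$$V(a)=\sup\{|u^a(t,x)|e^{-\mu\varphi(x)}:t\in\mathbb R,\ 0\le x<1\}>0 .$$

By (3.1) and (3.4), it suffices to find $a$ with $V(a)=\infty$.

Start with $a^0=0$. If $V_n:=V(a^n)$ is infinite, we are done. Otherwise choose $t_n\ge0$ and $y\in[0,1)$ with

$$|u^{a^n}(t_n,y)|\ge\tfrac12V_ne^{\mu\varphi(y)}. \tag{3.5}$$

Let $Q$ be the rectangle $Q_y$ translated in time by $t_n$, and consider the two continuations

$$b^0=a^n\mathbf 1_{\{t<t_n\}},\qquad b^1=b^0+\varepsilon\mathbf 1_Q .$$

By causality, both solutions agree with $u^{a^n}$ for $t\le t_n$. We claim that

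$$\max\{V(b^0),V(b^1)\}>4V_n. \tag{3.6}$$

Suppose not, and let $\rho=(d/\mu)^2$. For large $\mu$ we have $\rho^2(\lambda+1)\le1$, and by (3.1) the function $\mu\varphi(|x|)$ differs from $\mu\varphi(y)$ by at most $1$ when $|x-y|\le\rho$. Thus $|u^{b^1}|\le12V_ne^{\mu\varphi(y)}$ on the cylinder $|t-t_n|\le\rho^2$, $|x-y|\le\rho$.

The rescaled interior Hölder estimate (see [11]) bounds the oscillation of $u^{b^1}$ on $Q$ by $C(\ell/\rho)^{1/2}V_ne^{\mu\varphi(y)}$. Since $\ell/\rho\le1/\mu$, (3.5) shows that, for large $\mu$, $u^{b^1}$ has one sign on $Q$ and modulus at least $\frac14V_ne^{\mu\varphi(y)}$.

After a time shift, Lemma 3.1 applies to $w=u^{b^1}-u^{b^0}$ with $S=\varepsilon\mathbf 1_Qu^{b^1}$ and $V=8V_n$. The area of $Q$ is at least $\ell^3$, so (3.2) gives

$$\varepsilon\le32\,C(\mu/d)^{15}e^{-c_1\mu/d}e^{-c\mu}.$$

On the other hand, $\varepsilon\ge e^{-c\mu-1}$. This is a contradiction for large $\mu$, uniformly in $d\in(0,1]$, and (3.6) follows.

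Let $a^{n+1}$ be one of $b^0,b^1$ with $V(a^{n+1})>4V_n$. Up to time $t_n$, the weighted modulus of its solution is at most $V_n$. Hence (3.5) forces $t_{n+1}>t_n$.

If the process never stops, define $a=a^n$ on $\{t<t_n\}$ for each $n$, and $a=0$ for $t\ge\sup_nt_n$. By causality, $u^a=u^{a^n}$ for $t\le t_n$. Then (3.5) gives $V(a)\ge4^nV_0/2$ for all $n$. By (3.4), we also have $t_n\to\infty$, which justifies Remark 2.3. ◁

**Proof of Theorem 2.2(b):** Fix a large $\lambda$ and take $\mu,\gamma,\varphi,C_1$ from Lemma 3.2. Constants may now depend on $\lambda$. Let $\Pi_N$ be the orthogonal projection of $L^2(0,1)$ onto the span of $e_1,\dots,e_N$, where $\nu_{N+1}\ge2\mu^2$.

For $n>N$, equation (3.3) gives, on every time interval $[0,T]$,

$$\|v_n\|_2\le|v_n(0)|+\frac{2|\beta_n|}{\nu_n}\|U\|_2+\frac2{\nu_n}\|\langle F,e_n\rangle\|_2 .$$

We sum by Parseval's identity, as in (2.3). Since $\sum\beta_n^2/\nu_n^2$ converges, we obtain

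$$|||(I-\Pi_N)v|||_\varphi\le C\|v(0)\|+\delta_N\big(\|U\|_2+|||F|||_\varphi\big),\qquad\delta_N\to0. \tag{3.7}$$

Choose $N$ with $\delta_N(3C_1+1)\le\gamma/2$.

Let $E_N$ be the orthogonal complement of $\ker\Pi_N$ with respect to $\|\cdot\|_\varphi$. It has dimension $N$. Consider the first $N$ equations of (3.3), with disturbance $F(t)\in E_N$ and output $(\Pi_Nv,\gamma U/C_1)$, measuring $F$ and $\Pi_Nv$ in $\|\cdot\|_\varphi$. This system is controllable, because the $\nu_n$ are distinct and $\beta_n\ne0$.

By Lemma 3.2 and (3.7), the hypothesis of the $H^\infty$ theorem holds with $\gamma_1=5\gamma/2$. Hence there is a feedback $U=\langle K,v\rangle$, with $K$ in the range of $\Pi_N$, that makes these $N$ equations exponentially stable with gain less than $3\gamma$.

Replacing an arbitrary $F$ by its $\|\cdot\|_\varphi$-orthogonal projection onto $E_N$ leaves these equations unchanged and does not increase its norm. Therefore, for every $F$ and on every $[0,T]$,

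$$|||\Pi_Nv|||_\varphi\le3\gamma|||F|||_\varphi+C\|v(0)\|,\qquad\|U\|_2\le3C_1|||F|||_\varphi+C\|v(0)\| .$$

Together with (3.7), this gives $|||v|||_\varphi\le4\gamma|||F|||_\varphi+C\|v(0)\|$.

Now let $u$ solve (2.1) with $U=\langle K,u\rangle$. Then $v=e^tu$ solves (3.3) with $F=av$ and boundary input $\langle K,v\rangle$. Since $4\gamma\varepsilon=1/2$, we get $|||v|||_\varphi\le C\|u_0\|$ on $\mathbb R_+$.

The first $N$ modes form a stable system with a square-integrable input, so $|\langle K,v(t)\rangle|\le C\|u_0\|$. Finally, (2.3), applied with the source $(\mu^2+a)v$, gives $\|v(t)\|\le C\|u_0\|$. ◁

## 4. Applications

**4.I. Sector-Bounded Reaction Terms**

The next result answers the question of the Introduction. It allows any boundary conditions and any causal actuation outside the open interval, including control at both ends.

**Corollary 4.1:** *There is an absolute constant $M_0$ with the following property. Let $L>0$ and $M\ge M_0/L^2$. Suppose that to each coefficient $q$ with $0\le q\le M$ there corresponds, causally, a solution $u^q\in C^0(\mathbb R_+;L^2(-L,L))$ of*

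$$u_t=u_{xx}+q(t,x)u\quad\text{on }(-L,L),\qquad u(0,x)=\cos\frac{\pi x}{2L}.$$

*Then $e^{-(M-M_0/L^2)t}\|u^q(t)\|_{L^2(-L,L)}$ is unbounded for some such $q$.*

**Proof:** By scaling we may take $L=1$. Let $c=c_*/2$, $\lambda=\lambda_c>0$ and $M_0=\lambda+1$. For $0\le a\le1$, set $q(t,x)=M-1+a(t,|x|)$. The even part of $e^{-(M-M_0)t}u^q$ solves the PDE in (2.1) and depends causally on $a$. Apply Theorem 2.2(a) and Remark 2.4. ◁

Thus no feedback stabilizes all reaction terms with $|f(t,x,u)|\le M|u|$ once $ML^2\ge M_0$. However large $M$ is, feedback cannot bring the worst-case growth exponent below $M-M_0/L^2$.

**4.II. The Limit of Rapid Stabilization**

Consider (2.1) with a fixed nominal coefficient $\lambda=\lambda^0\in\mathbb R$. When $a=0$, every decay rate can be assigned [15]. Let $\rho_*(\varepsilon)$ be the supremum of the numbers $\rho$ with the following property: for each $u_0$, some causal controller makes $e^{\rho t}\|u^a(t)\|$ bounded for every $|a|\le\varepsilon$.

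**Corollary 4.2:** *As $\varepsilon\to0$,*

$$\rho_*(\varepsilon)=\big(c_*^{-2}+o(1)\big)\ln^2(1/\varepsilon),$$

*and static linear feedback attains this asymptotic rate.*

**Proof:** The function $e^{\rho t}u$ solves (2.1) with $\lambda=\lambda^0+\rho$. Choose $\rho$ so that $\lambda=c^{-2}\ln^2(1/\varepsilon)$. For small $\varepsilon$, Theorem 2.2 shows that this rate is achieved by static linear feedback if $c>c_*$, and by no causal controller if $c<c_*$. Let $c\to c_*$. ◁

## 5. Concluding Remarks

Boundary feedback can tolerate only a finite amount of uncertainty in a local reaction term. For strongly unstable plants the margin is $\exp(-(c_*+o(1))\sqrt\lambda)$, and nonlinearity, memory and measurement of the coefficient do not improve the exponent.

We have not determined the least admissible $M_0$ in Corollary 4.1, the lower-order terms in the margin, or a closed form for $c_*$. The coefficients in Theorem 2.2(a) are discontinuous, and the margin for smoother classes of uncertainty remains to be found.

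## Appendix

All three proofs use the domain

$$\Omega=\{z:\operatorname{Re}z^2>-1\}=\{\kappa+i\tau:\tau^2<1+\kappa^2\}.$$

The harmonic function $\operatorname{Re}(2+z^2)^{3/4}$ is at least a constant times $(1+|z|)^{3/2}$ on $\Omega$. Therefore the maximum principle holds, on every open subset of $\Omega$, for subharmonic functions bounded above by $C(1+|z|)$. We refer to this as the Phragmén–Lindelöf principle.

For an even, convex, Lipschitz function $\psi$ on $\mathbb R$, define

$$H(z)=\frac1\pi\int_{\mathbb R}\psi(p(\omega))\frac{1+z^2}{(1+z^2)^2+\omega^2}\,d\omega,\qquad z\in\Omega. \tag{A.1}$$

Then $H$ is even, holomorphic and real on $\mathbb R$. Its real part is the Poisson integral of $\psi\circ p$ in the half-plane variable $1+z^2$. Since $\psi\circ p$ is Lipschitz and $O(1+|\omega|^{1/2})$, $H$ is continuous on $\overline\Omega$, with $|\operatorname{Re}H|\le C(1+|z|)$ and

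$$\operatorname{Re}H(z)=\psi(\operatorname{Re}z)\quad\text{on }\partial\Omega .$$

On the real axis, $H(\kappa)=\mathbb E\,\psi(p((1+\kappa^2)Y_0))=:(P\psi)(\kappa)$, where $P$ is the transition operator of the chain (2.4).

**Lemma A.1:** *(i) $\operatorname{Re}H(z)\ge\psi(\operatorname{Re}z)$ in $\Omega$, with strict inequality if $\psi$ is not constant.*

*(ii) $\operatorname{Re}H(\kappa+i\tau)$ is non-increasing in $|\tau|$.*

*(iii) Let $\kappa\ge0$, $r=1+\kappa$ and $\alpha=H''(\kappa)$. Then $\alpha\ge0$, $|H'''(\kappa)|\le8\alpha/r$, and*

$$\big|H(\kappa+\zeta)-H(\kappa)-H'(\kappa)\zeta-\tfrac12\alpha\zeta^2\big|\le4\alpha|\zeta|^3/r\qquad\text{for }|\zeta|\le r/4 .$$

**Proof:** The function $\psi(\operatorname{Re}z)$ is subharmonic, and it is harmonic only if $\psi$ is constant. This gives (i).

For $m>0$, let $z^m$ be the reflection of $z$ in the line $\operatorname{Im}z=m$. On $\Omega\cap\{\operatorname{Im}z>m\}$ we have $z^m\in\Omega$, and $\operatorname{Re}H(z)-\operatorname{Re}H(z^m)$ is harmonic there. It vanishes on the line and, by (i), is non-positive on $\partial\Omega$. Hence it is non-positive. Varying $m$ gives (ii).

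By (ii), $\operatorname{Im}H'\ge0$ in the upper half of $\Omega$. The disc of radius $r/2$ about $\kappa$ lies in $\Omega$. Write $H'(\kappa+\zeta)=\sum a_n\zeta^n$. For $n\ge1$ and $\varrho<r/2$,

$$a_n\varrho^n=\frac2\pi\int_0^\pi\operatorname{Im}H'(\kappa+\varrho e^{it})\sin nt\,dt .$$

Since $|\sin nt|\le n\sin t$, we get $|a_n|\le n\alpha(2/r)^{n-1}$. This is the classical bound for typically real functions (see [3]), and it implies (iii). ◁

**Proof of Lemma 2.1:** Put $\psi_0(\kappa)=|\kappa|$ and $g=P\psi_0-\psi_0$. We use

$$\mathbb E|Y_0|^s=\frac1{\cos(\pi s/2)}\quad(|s|<1),\qquad\big|p(\omega)-\sqrt{|\omega|/2}\big|\le C(1+|\omega|)^{-1/2}. \tag{A.2}$$

These give $P\psi_0(\kappa)=\sqrt{1+\kappa^2}+o(1)$, so $g(\kappa)\to0$ as $\kappa\to\infty$. By Lemma A.1, $g$ is positive and convex on $\mathbb R_+$. It is therefore non-increasing there.

Define $g_n=P^ng$ and $\psi_n=P^n\psi_0=\psi_0+g_0+\dots+g_{n-1}$. The variable $X_n$ is non-decreasing in $X_0\ge0$ and tends to infinity with $X_0$ almost surely. Hence $g_n$ is non-increasing on $\mathbb R_+$ and tends to $0$. By induction and Lemma A.1,

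$$\psi_n\text{ is even, convex and 1-Lipschitz},\qquad0\le\psi_n(\kappa)-|\kappa|\to0,\qquad P\psi_n-\psi_n=g_n\le g_n(0). \tag{A.3}$$

For $X_0=0$ we have $\mathbb EX_{n+1}-\mathbb EX_n=g_n(0)$, and $g_{n+1}(0)=\mathbb Eg_n(X_1)\le g_n(0)$. The substitution $\omega=\sinh t$, for which $p=\sinh(|t|/2)$, gives $g(0)=\frac{2\sqrt2}\pi\ln(1+\sqrt2)$.

The variables $Z_n=1+X_n^2$ satisfy

$$Z_{n+1}=\tfrac12\Big(1+\sqrt{1+Z_n^2Y_n^2}\Big)\le1+\tfrac12|Y_n|Z_n .$$

This recursion has Lipschitz constant $|Y_n|/2$, and $\mathbb E\ln(|Y_n|/2)=-\ln2<0$. For $X_0=0$, it follows that $Z_n$ is stochastically dominated by the almost surely finite series $\sum_{j\ge0}\prod_{i<j}(|Y_i|/2)$. Since $g>0$ is non-increasing, this yields $c_*>0$.

Moreover, the distance between two trajectories $Z_n$ driven by the same $Y_i$ tends to $0$ almost surely. As $g$ is bounded and uniformly continuous in the variable $1+\kappa^2$, we conclude that

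$$g_n\to c_*\quad\text{uniformly on bounded sets}. \tag{A.4}$$

This last fact is used below. ◁

**Proof of Lemma 3.1:**

*Step 1: The weight.* The function $\psi^\sharp(\kappa)=|\kappa|-2\sqrt{1+|\kappa|}$ is even, $C^1$, strictly convex and 1-Lipschitz. By (A.2),

$$P\psi^\sharp(\kappa)=\kappa-2\theta\sqrt\kappa+O(1)\quad(\kappa\ge0),\qquad\theta=\frac{2^{-1/4}}{\cos(\pi/8)}<1 .$$

Thus $P\psi^\sharp-\psi^\sharp$ is non-negative and tends to infinity.

Choose $\eta\in(0,c_*)$ with $(1-\eta)(c_*-\eta)>c$. Next choose $R$ with $\eta(P\psi^\sharp-\psi^\sharp)\ge c_*$ on $[R,\infty)$. Finally, by (A.4), choose $n\ge1$ with $g_n\ge c_*-\eta$ on $[0,R]$. Let

$$\psi=(1-\eta)\psi_n+\eta\psi^\sharp,$$

let $H$ be given by (A.1), and put $h=H-\psi$ on $\mathbb R_+$. Then $\inf h>c$, and

$$\psi(\kappa)=\kappa-2\eta\sqrt\kappa+O(1),\qquad H(\kappa)=\kappa-2\eta\theta\sqrt\kappa+O(1). \tag{A.5}$$

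By convexity, (A.5) implies $1-\psi'(\kappa)\sim\eta\kappa^{-1/2}$ and $1-H'(\kappa)\sim\eta\theta\kappa^{-1/2}$ as $\kappa\to\infty$. Lemma A.1(iii) and Gronwall's inequality show that $H''$ is positive and has comparable values on each interval $[\kappa,2\kappa]$. Hence $H''(\kappa)\asymp(1+\kappa)^{-3/2}$.

Define $\varphi(x)=\sup_{\kappa\ge0}(\kappa x-\psi(\kappa))$. Then $\varphi'=(\psi')^{-1}$, and (3.1) follows from (A.5). For $y\in[0,1)$, define $\kappa_y\ge0$ by $H'(\kappa_y)=y$, and put $r=1+\kappa_y$ and $\alpha=H''(\kappa_y)$. After decreasing $c_1$ if necessary,

$$r\asymp d^{-2},\qquad\alpha\asymp r^{-3/2},\qquad h(\kappa_y)\ge c+c_1/d. \tag{A.6}$$

All constants in this proof depend only on $c$, and all $o(1)$ terms tend to $0$ as $\mu\to\infty$, uniformly in $y$.

*Step 2: Testing against exponentials.* Assume that $S\ge0$, and put $\sigma=\iint S$. For $k\in\mu\overline\Omega$, let $s=k^2+\lambda$, so that $\operatorname{Re}s\ge1$. The Laplace transforms $\hat w,\hat S$ at $s$ are even and holomorphic in $k$, are bounded by $Ve^{\mu\varphi(x)}$, and satisfy

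$$\hat w''=k^2\hat w-\hat S,\qquad\hat w'(0)=0 .$$

Consequently,

$$I(k,x):=(k\hat w+\hat w')e^{-kx}\quad\text{satisfies}\quad\partial_xI=-\hat Se^{-kx}. \tag{A.7}$$

Let $|k|\ge1$. If $x\ge1/|k|$, apply Taylor's formula on $[x-1/|k|,x]$. Otherwise integrate $\hat w''$ from $0$. Since $\varphi$ is non-decreasing, in both cases $|\hat w'(x)|\le3|k|Ve^{\mu\varphi(x)}$. Thus

$$|I(k,x)|\le4|k|Ve^{\mu\varphi(x)-x\operatorname{Re}k}. \tag{A.8}$$

Define

$$I_0(k)=I(k,0),\quad I_1(k)=I(k,y+\ell),\quad W(k)=e^{\mu H(k/\mu)},\quad B=e^{\mu(\psi(\kappa_y)-\kappa_yy)}.$$

The function $I_0$ is odd, $W$ is even, and $B\ge e^{-\mu\varphi(y)}$.

Let $k\in\mu\,\partial\Omega$ with $\kappa=\operatorname{Re}k/\mu\ge0$, and take $x=\psi'(\kappa)$. Then $|k|\ge\mu$, $|W(k)|=e^{\mu\psi(\kappa)}$ and $\varphi(x)=\kappa x-\psi(\kappa)$. Hence (A.8) gives $|I(k,x)W(k)|\le4|k|V$.

Convexity of $\psi$ shows that

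$$\psi(\kappa)-\kappa\xi\le\psi(\kappa_y)-\kappa_y\xi$$

if $\kappa\le\kappa_y$ and $\xi\le x$, and also if $\kappa\ge\kappa_y$ and $\xi\ge x$. In the first case, integrate (A.7) over $[0,x]$. In the second, integrate it over $[x,1)$. Since $\mu\kappa_y\ell=o(1)$, we obtain on $\mu\,\partial\Omega$

$$|I_0W|\le4|k|V+2\sigma B\quad(0\le\kappa\le\kappa_y),\qquad|I_1W|\le4|k|V+2\sigma B\quad(\kappa\ge\kappa_y). \tag{A.9}$$

*Step 3: A contour integral.* Let $\Gamma$ be the segment $\mu\overline\Omega\cap\{\operatorname{Re}k=\mu\kappa_y\}$, oriented upwards, and let $\chi(k)=(1+\ell^2s)^{-2}$.

Apply Cauchy's theorem to $I_0W\chi$ in the part of $\mu\Omega$ between the imaginary axis and $\Gamma$. The integral along the imaginary axis vanishes, because the integrand is odd.

Apply it also to $I_1W\chi$ in the part of $\mu\Omega$ to the right of $\Gamma$. There $I_1W/(1+k)$ is bounded on the boundary by (A.9), and it grows at most exponentially in $|k|$ by (A.8). It is therefore bounded, by the Phragmén–Lindelöf principle. The integrand is thus $O(|k|^{-3})$, and there is no contribution from infinity.

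On $\mu\,\partial\Omega$ we have $s=1+i\omega$, $|k|\,|dk|=d\omega/2$ and $|\chi|\le(1+\ell^4\omega^2)^{-1}$. Hence (A.9) gives

$$\Big|\int_\Gamma(I_0-I_1)W\chi\,dk\Big|\le C\ell^{-2}(V+\sigma B). \tag{A.10}$$

*Step 4: Evaluation of the integral.* On $\Gamma$ we have $|k|\le C\mu d^{-2}$, so $\ell|k|+\ell^2|s|=o(1)$. By (A.7) and $S\ge0$,

$$(I_0-I_1)\chi=\chi\iint S(t,\xi)e^{-st-k\xi}\,dt\,d\xi=\sigma e^{-ky}(1+o(1)).$$

Write $k=\mu(\kappa_y+i\tau)$ and $f(z)=H(z)-yz$. Then $We^{-ky}=e^{\mu f(\kappa_y+i\tau)}$, $f'(\kappa_y)=0$ and $e^{\mu f(\kappa_y)}=Be^{\mu h(\kappa_y)}$.

By Lemma A.1(iii), for $|\tau|\le r/16$,

$$\big|f(\kappa_y+i\tau)-f(\kappa_y)+\tfrac12\alpha\tau^2\big|\le4\alpha|\tau|^3/r\le\alpha\tau^2/4 .$$

By Lemma A.1(ii), $\operatorname{Re}f-f(\kappa_y)\le-\alpha r^2/1024$ on the rest of the segment, whose half-length is at most $r$.

By (A.6), $\mu\alpha r^2\to\infty$ uniformly in $y$. The substitution $\tau=t/\sqrt{\mu\alpha}$ and dominated convergence therefore show that the left side of (A.10) equals

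$$\sigma Be^{\mu h(\kappa_y)}\sqrt{2\pi\mu/\alpha}\,(1+o(1)).$$

For large $\mu$ this is at least $\sigma Be^{\mu h(\kappa_y)}$, because $\alpha$ is bounded. By (A.6), $\ell^{-2}e^{-\mu h(\kappa_y)}=o(1)$, so the term $\sigma B$ in (A.10) can be absorbed. We obtain

$$\sigma\le C\ell^{-2}VB^{-1}e^{-\mu h(\kappa_y)},$$

which implies (3.2). ◁

**Proof of Lemma 3.2:**

*Step 1: The weight.* Choose $n\ge1$ and $\eta>0$ with $g_n(0)+\eta<c$. Let $\psi=\psi_n$, and let $H$ be given by (A.1). By (A.3), choose $R$ with $\psi(R)\le R+\eta$. For $x\in[0,1]$ define

$$\varphi(x)=\max_{0\le\kappa\le R}(\kappa x-\psi(\kappa)),$$

and let $\kappa_y$ be the least maximizer at $x=y$. Then $\varphi$ is non-decreasing, and

$$\varphi(x)\ge\varphi(y)+\kappa_y(x-y),\qquad\kappa x-\varphi(x)\le\psi(\kappa)+\eta\quad(\kappa\ge0). \tag{A.11}$$

For $\kappa>R$, the second inequality follows from $\kappa x-\varphi(x)\le(\kappa-R)x+R+\eta\le\kappa+\eta$. In this proof $C$ does not depend on $\mu$.

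*Step 2: A holomorphic Green's function.* For $\operatorname{Re}s>0$, let $k=\sqrt{s-\mu^2}\in\mu\Omega$ with $\operatorname{Re}k\ge0$. The function $W=e^{\mu H(k/\mu)}$ is even in $k$, so it is holomorphic in $s$.

Fix $y\in[0,1]$. For $b\in J:=[\mu\kappa_y+1,\mu\kappa_y+2]$, let $\Gamma_b$ be the upward segment $\mu\Omega\cap\{\operatorname{Re}k'=b\}$, and define

$$E_b(s)=\frac1{\pi i}\int_{\Gamma_b}\frac{e^{-k'y}W(k')}{k'^2-k^2}\,dk' .$$

In the variable $s'=k'^2+\mu^2$, this is the Cauchy integral of $e^{-k'y}W(k')/k'$. By the Plemelj formula, its boundary value from $\operatorname{Re}k<b$ exceeds that from $\operatorname{Re}k>b$ by $e^{-ky}W/k$. Hence

$$E_b/W+\mathbf 1_{\{\operatorname{Re}k>b\}}e^{-ky}/k$$

extends holomorphically to $\operatorname{Re}s>0$.

For $k'\in\Gamma_b$ and $b\in J$, Lemma A.1(ii) and (A.3) give

$$|e^{-k'y}W(k')|\le e^{\mu H(b/\mu)-by}\le e^2e^{\mu(g_n(0)-\varphi(y))}.$$

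Moreover $|k'+k|\ge1$, and the union of these segments has area at most $C\mu$. The integral of $|k'-k|^{-1}$ over this union is at most $C\sqrt\mu$. Therefore

$$\int_J|E_b(s)|\,db\le C\sqrt\mu\,e^{\mu(g_n(0)-\varphi(y))}. \tag{A.12}$$

Averaging over $b\in J$ gives a function holomorphic in $\operatorname{Re}s>0$,

$$A(s,y)=E/W+\vartheta\,e^{-ky}/k,\qquad E=\int_JE_b\,db .$$

Here $0\le\vartheta\le1$, with $\vartheta=0$ for $\operatorname{Re}k\le\mu\kappa_y+1$ and $\vartheta=1$ for $\operatorname{Re}k\ge\mu\kappa_y+2$. Define

$$G(s;x,y)=A(s,y)\cosh kx-\mathbf 1_{\{x>y\}}\frac{\sinh k(x-y)}k .$$

This function is holomorphic in $s$ and real for real $s$. It satisfies $k^2G-G_{xx}=\delta_y$ with the Neumann condition at $x=0$.

*Step 3: The weighted bound.* We can rewrite $G$ as

$$G=\frac{E\cosh kx}W-(1-\vartheta)\mathbf 1_{\{x>y\}}\frac{\sinh k(x-y)}k+\vartheta\,\frac{e^{-k|x-y|}+e^{-k(x+y)}}{2k}.$$

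Multiply each term by $e^{\mu(\varphi(y)-\varphi(x))}$ and estimate its modulus.

* By Lemma A.1(i), $|W|\ge e^{\mu\psi(\operatorname{Re}k/\mu)}$. By (A.11) and (A.12), the first term is at most $C\sqrt\mu\,e^{\mu(g_n(0)+\eta)}$.
* The second term is present only if $\operatorname{Re}k\le\mu\kappa_y+2$. By (A.11), it is at most $e^2$.
* The third term is present only if $\operatorname{Re}k\ge\mu\kappa_y+1$. It is at most $1$, by (A.11) for $x<y$ and by monotonicity of $\varphi$ for $x\ge y$.

Since $g_n(0)+\eta<c$, for large $\lambda$ we conclude that

$$|G(s;x,y)|\le\gamma\,e^{\mu(\varphi(x)-\varphi(y))}\qquad\text{for }\operatorname{Re}s>0,\ x,y\in[0,1]. \tag{A.13}$$

Given $F$, set

$$\hat v(s,x)=\int_0^1G(s;x,y)\hat F(s,y)\,dy,\qquad\hat U(s)=\hat v(s,1).$$

By (A.13), the Cauchy–Schwarz inequality and the Paley–Wiener theorem, these are the Laplace transforms of functions $v$ and $U$ that depend causally on $F$ and satisfy the required bounds, with $C_1=\gamma e^{\mu\varphi(1)}$.

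Finally, $(s-\mu^2)\hat v-\hat v''=\hat F$, with $\hat v'(0)=0$ and $\hat v(1)=\hat U$. Testing against $e_n$ gives

$$(s-\mu^2+\nu_n)\hat v_n=\beta_n\hat U+\langle\hat F,e_n\rangle,$$

which is (3.3) with $v(0)=0$. ◁
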